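\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\BrPic}{\mathsf{BrPic}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Inn}{\mathsf{Inn}}
\DeclareMathOperator{\Stab}{\mathsf{Stab}}
\DeclareMathOperator{\Alt}{\mathsf{Alt}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
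\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Brauer-Picard groups in class two]
{On the Brauer-Picard groups of fusion categories with center of class two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Brauer-Picard group of the pointed fusion category $\C(A,\omega)$ for every finite abelian group $A$ and every $3$-cocycle $\omega$. Marshall and Nikshych found this group up to an extension when $A$ is elementary abelian and the alternating part of $\omega$ is non-degenerate. We remove both assumptions and solve the extension problem, with no prime excluded. More generally, we determine all braided equivalences between braided fusion categories whose adjoint subcategories are pointed. Examples include representation categories of finite groups of class two and powers of the Ising category.
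\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a fusion category. The classes of invertible $\A$-bimodule categories form a finite group $\BrPic(\A)$, the Brauer-Picard group, which controls the graded extensions of $\A$. Etingof, Nikshych, and Ostrik \cite{ENO} defined it and identified it with the group of classes of braided autoequivalences of the center:
\begin{equation}
\label{BP}
\BrPic(\A)\cong \Aut^{br}(\Z(\A)).
\end{equation}

Consider the category $\C(A,\omega)$ of vector spaces graded by a finite abelian group $A$, with associativity given by a normalized $3$-cocycle $\omega$. Put
\begin{equation}
\label{beta}
\beta_a(v,w)=\frac{\omega(a,v,w)\,\omega(v,w,a)}{\omega(v,a,w)},\qquad
\phi(a,v,w)=\frac{\beta_a(v,w)}{\beta_a(w,v)}.
\end{equation}
Then $\phi$ is an alternating tricharacter of $A$, the alternating part of $\omega$. The Brauer-Picard group of $\C(A,\omega)$ has been described in two extreme cases. If $\phi=1$, the center is pointed \cite{MNg} and one gets a finite orthogonal group. If $A$ is elementary abelian and $\phi$ is non-degenerate, Marshall and Nikshych \cite[Theorem 5.5, Corollary 5.10]{MN} obtained an exact sequence
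\begin{equation}
\label{old}
0\to A\to \Alt(A)\to \BrPic(\C(A,\omega))\to \Stab(\omega)\to 1.
\end{equation}
Here $\Alt(A)$ is the group of alternating bicharacters and $\Stab(\omega)\subset\Aut(A)$ is the stabilizer of the class of $\omega$. Their hypotheses force every braided autoequivalence of the center to preserve the Lagrangian subcategory $\Rep(A)$. This fails in general for degenerate $\phi$. Also, \eqref{old} determines the middle group only up to an extension.

In this paper we treat arbitrary $A$ and $\omega$. Let $R=\{a\mid \phi(a,-,-)=1\}$ and $G=A/R$. Let $E_\omega$ be the set of pairs $e=(a,\lambda)$, where $a\in A$ and $\lambda:A\to k^\times$ is a function such that
\begin{equation}
\label{J intro}
J_e(v,w)=\beta_a(v,w)\,\frac{\lambda(v+w)}{\lambda(v)\lambda(w)}
\end{equation}
is inflated from a bicharacter of $G$. Define
\begin{equation}
\label{E intro}
(a,\lambda)(b,\mu)=\big(a+b,\ v\mapsto \lambda(v)\mu(v)\beta_v(a,b)\big),\qquad \theta(a,\lambda)=\lambda(a).
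\end{equation}
Then $E_\omega$ is a finite group whose quotient by its center is $G$. Our main result, Theorem~\ref{main}, is the isomorphism
\begin{equation}
\label{new group}
\BrPic(\C(A,\omega))\cong \Aut(E_\omega,\theta,J)/\Inn(E_\omega),
\end{equation}
where $\Aut(E_\omega,\theta,J)$ consists of the automorphisms $\Psi$ of $E_\omega$ with $\theta(\Psi e)=\theta(e)$ and $J_{\Psi e}(\Psi g,\Psi h)=J_e(g,h)$. The same theorem extends \eqref{old} to an exact sequence
\begin{equation}
\label{new sequence}
0\to G\to \Alt(G)\to \BrPic(\C(A,\omega))\to \Stab(\phi,\Theta)\to 1.
\end{equation}
The last term lies in the orthogonal group of the group $P$ of invertible objects of the center. It is the stabilizer of $\phi$ and of an explicit function $\Theta$ on the dual group of $P$.

We deduce these statements from results about all braided fusion categories of nilpotency class at most two. Such a category need not be integral, and its adjoint subcategory need not be Tannakian. The centers of all the examples in \cite[Section 6]{MN}, including the Kac-Paljutkin category, belong to this class. So do the centers of $\Rep(\Gamma)$ for all finite groups $\Gamma$ of class two. We do not treat higher nilpotency classes.

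Actions on Lagrangian subcategories were used to compute Brauer-Picard groups in \cite{NR}, and Morita equivalences of pointed categories were studied in \cite{MNg, GMN, NN, U}. We work instead with the universal grading, which every equivalence respects. Our method rests on the extension theory of \cite{ENO, DN2}. Other sources of the ideas are indicated where they are used.

The paper is organized as follows.

Section~\ref{prelim} fixes notation and collects the results that we quote.

In Section~\ref{group E} we attach a finite group $E(\C)$ to a braided fusion category $\C$ of class two. For pointed $\C$ it is the group of invertible objects.

In Section~\ref{equivalences} we show that braided equivalences correspond to isometries of these groups (Theorem~\ref{general}). For non-degenerate categories we obtain complete invariants and an exact sequence (Theorem~\ref{nondeg}).

Section~\ref{doubles} specializes this to twisted doubles of abelian groups and proves \eqref{new group} and \eqref{new sequence}.

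Section~\ref{examples} contains examples. One of them has Brauer-Picard group $G_2(\mathbb{Z}/p^2\mathbb{Z})$ and shows that \eqref{old} need not split.

\section{Preliminaries}
\label{prelim}

The ground field $k$ is algebraically closed of characteristic $0$. We fix an embedding of its algebraic numbers into $\mathbb{C}$. Our general reference is \cite{EGNO}. Abelian groups are mostly written additively, and $\widehat D=\Hom(D,k^\times)$.

\subsection{Cohomology of abelian groups}
\label{cohomology}

Let $D$ be a finite abelian group. For $f:D\to k^\times$ put $\partial f(g,h)=f(g+h)f(g)^{-1}f(h)^{-1}$. The function $f$ is a \emph{quadratic form} if it is even and $\partial f$ is a bicharacter. The class of a $2$-cocycle $J$ in $H^2(D,k^\times)$ is determined by $J(g,h)/J(h,g)$, and every class contains a bicharacter. In particular, symmetric $2$-cocycles are coboundaries.

An \emph{abelian $3$-cocycle} is a pair $\psi:D^3\to k^\times$, $\gamma:D^2\to k^\times$ satisfying the pentagon and hexagon equations. By the theorem of Eilenberg and Mac Lane, $d\mapsto\gamma(d,d)$ is a quadratic form, and it is trivial if and only if $(\psi,\gamma)$ is the coboundary of a $2$-cochain. Isomorphism classes of braided equivalences between pointed braided fusion categories correspond bijectively to isometries of the associated quadratic forms. See \cite{JS} and \cite[Section 8.4]{EGNO}.

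An indecomposable right module category over $\C(D,1)$ is determined by the stabilizer $L\subset D$ of a simple object $X$ and the class in $H^2(L,k^\times)$ of the twisted group algebra $\bigoplus_{l\in L}\Hom(X,X\ot l)$, see \cite{O}.

\subsection{The universal grading}
\label{grading}

Let $\C$ be a braided fusion category with braiding $c$. Let $\C=\bigoplus_{x\in U}\C_x$ be its universal grading \cite{GN}. The group $U$ is abelian and $\C_0$ is the adjoint subcategory $\C_{ad}$. By \cite[Theorem 6.1]{ENO}, each $\C_x$ is an invertible $\C_0$-bimodule category and the tensor product induces equivalences
\begin{equation}
\label{relative}
\C_x\bt_{\C_0}\C_y\xrightarrow{\sim}\C_{x+y}.
\end{equation}
Thus functors on $\C_{x+y}$ and their morphisms are the same as balanced functors on $\C_x\times\C_y$ and their morphisms. Invertibility implies that $\C_x$ is indecomposable as a one-sided module category, and that $Y\mapsto(-\ot Y)$ is an equivalence from $\C_0$ to the category of left module endofunctors of $\C_x$ \cite[Section 4.1]{ENO}.

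Let $P$ be the group of classes of invertible objects of $\C$, with the quadratic form $q(u)=c_{u,u}$. For $u\in P$ and $X\in\C_x$ the morphism $c_{X,u}c_{u,X}$ is a scalar $b(u,x)$, and $b$ is a bicharacter of $P\times U$. If $\C$ is non-degenerate, then $b$ identifies $U$ with $\widehat P$ \cite[Theorem 6.3]{GN}.

\subsection{Categories of class two}
\label{class two}

We say that $\C$ is \emph{of class two} if $\C_{ad}$ is pointed, i.e., if its nilpotency class is at most two. Such a category has integer Frobenius-Perron dimension. Hence it has a unique spherical structure with positive dimensions \cite[Sections 9.5, 9.6]{EGNO}. The corresponding twist $\theta$ is preserved by braided equivalences. It satisfies $\theta_{X\ot Y}=(\theta_X\ot\theta_Y)c_{Y,X}c_{X,Y}$, and $\theta_X\dim(X)=\Tr(c_{X,X})$ for simple $X$.

Let $N\subset P$ be the group of simple objects of $\C_{ad}$. Put $G=\widehat N$ and write $\la n,g\ra$ for the pairing. Since $b(n,0)=1$, the category $\C_{ad}$ is symmetric and $q|_N$ is a character with values $\pm1$. Define $z\in G$ and a homomorphism $U\to G$, $x\mapsto\bar x$, by
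\[
\la n,z\ra=q(n),\qquad \la n,\bar x\ra=b(n,x),\qquad n\in N.
\]
Let $\ve(n,n')=-1$ if $q(n)=q(n')=-1$, and $\ve(n,n')=1$ otherwise. Let $\B$ be the category $\C(N,1)$ with braiding $\ve$. There is a braided equivalence $j:\B\to\C_{ad}$ inducing the identity on $N$. It is unique up to isomorphism, and its group of tensor automorphisms is $G$. We fix $j$ and suppress it, along with all associativity constraints. So $n\ot n'=n+n'$ and $c_{n,n'}=\ve(n,n')\,\id$.

Let $\C'$ be another category of class two with the same $N$ and $z$. A left $\B$-module functor $F:\C_x\to\C'_{x'}$ has a unique right module structure for which $F(c_{n,X})=c_{n,F(X)}$, and conversely. This makes $F$ a bimodule functor. \emph{Module functors} below are understood in this sense.

\section{A finite group attached to a category of class two}
\label{group E}

In this section $\C$ is a braided fusion category of class two, possibly degenerate.

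\subsection{Operators on the homogeneous components}

\begin{definition}
An \emph{operator of type $g\in G$} on $\C_x$ consists of an element $l\in N$ and a natural isomorphism $s_X:X\to X\ot l$, $X\in\C_x$, such that
\begin{equation}
\label{left}
s_{n\ot X}=\la n,g\ra\,\id_n\ot s_X,\qquad n\in N.
\end{equation}
\end{definition}

\begin{lemma}
\label{existence}
Operators of type $g$ on $\C_x$ exist. The element $l=:\delta_x(g)$ is unique, and $s$ is unique up to a scalar. Moreover,
\begin{equation}
\label{right}
s_{X\ot n}=\la n,g\ra\,(\id_X\ot c_{l,n})(s_X\ot\id_n).
\end{equation}
\end{lemma}
\begin{proof}
Give the identity functor of $\C_x$ the left module constraint $\la n,g\ra\,\id_{n\ot X}$. An operator is an isomorphism from this module autoequivalence to $-\ot l$. So existence and uniqueness follow from the invertibility of $\C_x$. Using first the naturality of $s$ and then that of $c_{n,-}$, we get
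\[
s_{X\ot n}\,c_{n,X}=\la n,g\ra(c_{n,X}\ot\id_l)(\id_n\ot s_X)
=\la n,g\ra(\id_X\ot c_{n,l}^{-1})(s_X\ot\id_n)\,c_{n,X}.
\]
Since $c_{n,l}^{-1}=c_{l,n}$, this is \eqref{right}.
\end{proof}

\begin{lemma}
\label{calculus}
Let $s,s'$ be operators of types $g,h$ on $\C_x$, and let $t,t'$ be operators of types $g,h$ on $\C_y$.
\begin{enumerate}
\item[(i)] The formula $(s*s')_X=(s_X\ot\id)s'_X$ defines an operator of type $g+h$, and
\begin{equation}
\label{commute}
s'*s=\la\delta_x(h),g\ra\,\ve(\delta_x(g),\delta_x(h))\; s*s'.
\end{equation}
\item[(ii)] There is a unique operator $s\bt t$ of type $g$ on $\C_{x+y}$ such that
\begin{equation}
\label{tensor}
(s\bt t)_{X\ot Y}=(\id_X\ot c_{\delta_x(g),Y}\ot\id)(s_X\ot t_Y).
\end{equation}
\item[(iii)] $(s\bt t)*(s'\bt t')=\ve(\delta_x(h),\delta_y(g))\,(s*s')\bt(t*t')$.
\item[(iv)] The twist is an operator of type $\bar x+z$ on $\C_x$, with $l=0$.
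\end{enumerate}
\end{lemma}
\begin{proof}
(i) The type is read off from \eqref{left}. By naturality, $(s'*s)_X=s_{X\ot\delta_x(h)}\,s'_X$. Now apply \eqref{right}.

(ii) By \eqref{left}, \eqref{right}, and the hexagon axiom, the right side of \eqref{tensor} takes the same value on $(X\ot n,Y)$ and on $(X,n\ot Y)$. So it descends to $\C_{x+y}$ by \eqref{relative}. Replacing $X$ by $n\ot X$ shows that it has type $g$.

(iii) On the left side, move $t_Y$ past $c_{\delta_x(h),Y}$ by naturality. This replaces the braiding by $c_{\delta_x(h),\,Y\ot\delta_y(g)}$. The result differs from $(s*s')\bt(t*t')$ by the factor $c_{\delta_x(h),\delta_y(g)}$.

(iv) We have $\theta_{n\ot X}=q(n)\,b(n,x)\,\id_n\ot\theta_X$.
\end{proof}

Both $*$ and $\bt$ are associative, the latter by the hexagon axioms. By (i) and (ii), $\delta_x(g)$ is additive in $g$ and in $x$. Taking $s'=s$ in \eqref{commute}, and using (iv), we find
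\begin{equation}
\label{alternating}
\la\delta_x(g),g+z\ra=1,\qquad \delta_x(\bar x+z)=0.
\end{equation}

\begin{lemma}
\label{modules}
The stabilizer in $N$ of a simple object $X\in\C_x$ is $L=\delta_x(G)$, the kernel of $\delta_x$ is $L^\perp$, and $\dim(X)^2=|L|$. The module category $\C_x$ is determined up to equivalence by $\delta_x$.
\end{lemma}
\begin{proof}
Let $L$ be the stabilizer. Clearly $\delta_x(G)\subset L$. The simple objects of $\C_x$ form one $N$-orbit. We have $\delta_x(g)=0$ if and only if there is a $k^\times$-valued function $s$ on this orbit with $s(n\ot X)=\la n,g\ra s(X)$, i.e., if and only if $g\in L^\perp$. So $|\delta_x(G)|=|L|$ and $\delta_x(G)=L$. The dimension is found from $X\ot X^*\cong\bigoplus_{l\in L}l$.

The algebra $\bigoplus_{l\in L}\Hom(X,X\ot l)$ is spanned by the values of operators at $X$. Its commutators are given by \eqref{commute}, so its class in $H^2(L,k^\times)$ depends only on $\delta_x$. The last claim follows from Section~\ref{cohomology}.
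\end{proof}

\begin{remark}
Invertible module categories over pointed braided categories were described by homomorphisms $\widehat N\to N$ in \cite{DN1}. Lemma~\ref{modules} is a direct proof of the part of that description that we need.
\end{remark}

\subsection{The group $E(\C)$ and its isometries}

Let $Q$ be the finite group of functions $f:G\to k^\times$ such that $\partial f$ is a bicharacter. The kernel of $\partial$ on $Q$ is $\widehat G=N$.

\begin{definition}
Let $E=E(\C)$ be the set of pairs $e=(x,(s_g)_{g\in G})$, where $x\in U$, each $s_g$ is an operator of type $g$ on $\C_x$, and the $2$-cocycle $J_e$ defined by
\[
s_g*s_h=J_e(g,h)\,s_{g+h}
\]
is a bicharacter. Put $\delta_e=\delta_x$, and define $\theta(e)\in k^\times$ by $\theta|_{\C_x}=\theta(e)\,s_{\bar x+z}$.
\end{definition}

\begin{proposition}
The product $(x,(s_g))(y,(t_g))=(x+y,(s_g\bt t_g))$ makes $E$ a central extension of $U$ by $Q$. For $e$ over $x$ and $f\in Q$ we have
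\begin{equation}
\label{action of Q}
J_{ef}=J_e\,\partial f,\qquad \theta(ef)=\theta(e)\,f(\bar x+z).
\end{equation}
\end{proposition}
\begin{proof}
The set $E$ is closed under the product by Lemma~\ref{calculus}(iii). Let $u_g$ be the operator on $\C_0$ acting on $n$ by $\la n,g\ra$. By \eqref{left} and \eqref{right}, $(0,(u_g))$ is a unit. Identify $f\in Q$ with $(0,(f(g)^{-1}u_g))$. Multiplication by $f$ on either side replaces $s_g$ by $f(g)^{-1}s_g$, which gives \eqref{action of Q}. Every $2$-cocycle on $G$ is cohomologous to a bicharacter, so the fiber $E_x$ of $E$ over $x$ is non-empty. It is a $Q$-torsor by Lemma~\ref{existence}. Hence $E$ is a group and a central extension as stated.
\end{proof}

\begin{definition}
A group isomorphism $\Psi:E(\C)\to E(\C')$ is an \emph{isometry} if the following holds. First, $\Psi(N)=N'$. Second, when $\Psi|_N$ is used to identify $N,G,Q$ with $N',G',Q'$, the map $\Psi$ is the identity on $Q$ and preserves $\delta$, $J$, and $\theta$. We write $O(E)$ for the group of isometries of $E$.
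\end{definition}

An isometry matches $z$ with $z'$, because $\theta(n)=\la n,z\ra$. For $h\in G$ put
\begin{equation}
\label{principal}
\kappa_h(e)=e\cdot\la\delta_e(-),h\ra,
\end{equation}
where the second factor is a character of $G$, i.e., an element of $N$. By \eqref{alternating} and \eqref{action of Q}, $\kappa_h$ is an isometry. We call it \emph{principal}. Principal isometries form a normal subgroup $\kappa(G)$ of $O(E)$.

\section{Braided equivalences between categories of class two}
\label{equivalences}

\subsection{Equivalences of components}

Let $\C$ and $\C'$ be of class two. We say that they are \emph{matched} if identifications $N=N'$ and $U=U'$ are given under which $z$, the map $x\mapsto\bar x$, and all $\delta_x$ agree. We assume this until Section~\ref{classification}.

A module equivalence $F:\C_x\to\C'_x$ takes an operator $s$ to the operator of the same type whose value at $F(X)$ is $F(s_X)$. This respects $*$. So we get a $Q$-equivariant bijection $F_*:E_x\to E'_x$ preserving $J$. It depends only on the isomorphism class of $F$.

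\begin{lemma}
\label{torsors}
The map $F\mapsto F_*$ is a bijection from isomorphism classes of module equivalences $\C_x\to\C'_x$ to $Q$-equivariant bijections $E_x\to E'_x$ preserving $J$.
\end{lemma}
\begin{proof}
The first set is non-empty by Lemma~\ref{modules}. Since $\C'_x$ is invertible, it is an $N$-torsor under $F\mapsto F(-)\ot n$. The second set is an $N$-torsor by \eqref{action of Q}. The functor $-\ot n$ has right module constraint $\id_X\ot c_{l,n}$. So \eqref{right} says that $(-\ot n)_*(e)=en$. Thus our map is a map of torsors.
\end{proof}

Let $\tilde D$ be the set of pairs $(x,F)$, where $F$ is a class of module equivalences $\C_x\to\C'_x$. Given $(x,F)$ and $(y,F')$, the balanced module functor $(X,Y)\mapsto F(X)\ot F'(Y)$ induces a module equivalence $F\bt F':\C_{x+y}\to\C'_{x+y}$. This product makes $\tilde D$ a group extension of $U$ by $N$. Module functors commute with the braidings $c_{n,Y}$, so \eqref{tensor} gives
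\begin{equation}
\label{multiplicative}
(F\bt F')_*(ee')=F_*(e)\,F'_*(e').
\end{equation}
By the definition of $\theta(e)$, for $e\in E_x$ and simple $X\in\C_x$ we have
\begin{equation}
\label{tau}
\theta_{F(X)}/\theta_X=\theta(F_*e)/\theta(e).
\end{equation}
Hence this ratio depends on neither $X$ nor $e$. Denote it by $\tau(x,F)$.

\subsection{Assembling a braided equivalence}

Let $\Phi:\C\to\C'$ be a braided equivalence inducing the identity on $N$ and $U$, and let $\eta:\Phi j\xrightarrow{\sim}j'$ be a tensor isomorphism. Then each $\Phi|_{\C_x}$ is a module equivalence. The map $\sigma(x)=(x,\Phi|_{\C_x})$ is a homomorphic section of $\tilde D\to U$, and $\tau\sigma=1$.

\begin{proposition}
\label{assemble}
\begin{enumerate}
\item[(i)] The group $\tilde D$ is abelian and $\tau$ is a quadratic form on it.
\item[(ii)] Every homomorphic section $\sigma:U\to\tilde D$ with $\tau\sigma=1$ comes from a pair $(\Phi,\eta)$, and $\sigma$ determines $\Phi$ up to isomorphism.
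\end{enumerate}
\end{proposition}
\begin{proof}
(i) Choose a functor $F_d$ representing each $d\in\tilde D$, with the identity functor representing the unit. Choose isomorphisms of balanced module functors
\[
t_{d,d'}:F_d(X)\ot F_{d'}(Y)\to F_{dd'}(X\ot Y),
\]
equal to the module constraints when $d$ or $d'$ is the unit. They respect right module structures as well, since $c_{n,X\ot Y}=(\id\ot c_{n,Y})(c_{n,X}\ot\id)$.

The automorphisms of a module equivalence between indecomposable module categories are scalars. By \eqref{relative}, the same is true for the balanced module functors $F_d(X)\ot F_{d'}(Y)$ and $F_d(X)\ot F_{d'}(Y)\ot F_{d''}(W)$. Therefore
\[
t_{d,d'd''}(\id\ot t_{d',d''})=\psi(d,d',d'')\;t_{dd',d''}(t_{d,d'}\ot\id)
\]
for some scalars $\psi(d,d',d'')$.

Next, put $F=F_{d'd}$ and consider
\[
r_{X,Y}=F(c_{X,Y})^{-1}\,t_{d',d}\;c_{F_d(X),F_{d'}(Y)}:\ F_d(X)\ot F_{d'}(Y)\to F(X\ot Y).
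\]
With module constraints suppressed, naturality and the hexagon axioms give
\begin{align*}
r_{n\ot X,Y}&=\id_n\ot r_{X,Y},\\
r_{X\ot n,Y}&=F(c_{n,X}\ot\id)\,(\id_n\ot r_{X,Y})\,(c_{n,F_d(X)}\ot\id)^{-1},\\
r_{X,n\ot Y}&=F(c_{X,n}\ot\id)^{-1}(\id_n\ot r_{X,Y})\,(c_{F_d(X),n}\ot\id).
\end{align*}
The last two morphisms are equal, because $c_{X,n}=\la n,\bar x\ra\, c_{n,X}^{-1}$ holds in both $\C_x$ and $\C'_x$. So $r$ is an isomorphism of balanced module functors. It follows that $dd'=d'd$ and that $r=\gamma(d,d')\,t_{d,d'}$ for a scalar $\gamma(d,d')$.

Thus the isomorphisms $t$ carry the associativity and braiding of $\C'$ to those of $\C$ multiplied by $\psi$ and $\gamma$. Both categories satisfy the pentagon and hexagon axioms, so $(\psi,\gamma)$ is a normalized abelian $3$-cocycle on $\tilde D$. For simple $X$ we have
\[
t_{d,d}\;c_{F_d(X),F_d(X)}\;t_{d,d}^{-1}=\gamma(d,d)\,F_{dd}(c_{X,X}).
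\]
Our functors preserve dimensions by Lemma~\ref{modules}, and hence traces. Taking traces gives $\tau(d)=\gamma(d,d)$. So $\tau$ is a quadratic form.

(ii) The pullback of $(\psi,\gamma)$ along $\sigma$ has trivial quadratic form. So it is the coboundary of a normalized $2$-cochain on $U$. After rescaling the $t_{\sigma(x),\sigma(y)}$, they form a braided tensor structure on $\Phi=\bigoplus_xF_{\sigma(x)}$. The module constraints are unchanged and $\Phi$ is the identity on $\B$. Hence $\Phi$ gives the section $\sigma$.

If two pairs give the same section, we may identify their restrictions to each $\C_x$ as module functors. Their tensor structures then differ by a function $U\times U\to k^\times$. This function is a symmetric $2$-cocycle, since both structures are braided. So it is a coboundary and the two equivalences are isomorphic.
\end{proof}

\begin{remark}
The use of abelian cohomology in this proof follows the theory of braided graded extensions in \cite{DN2}.
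\end{remark}

\subsection{Equivalences and isometries}
\label{classification}

\begin{theorem}
\label{general}
Let $\C$ and $\C'$ be braided fusion categories of class two. There is a bijection, compatible with composition, between isomorphism classes of braided equivalences $\C\to\C'$ and isometries $E(\C)\to E(\C')$ modulo principal ones. In particular,
\[
\Aut^{br}(\C)\cong O(E(\C))/\kappa(G).
\]
\end{theorem}
\begin{proof}
A braided equivalence $\Phi$ identifies $N$ with $N'$ and $U$ with $U'$, preserving $z$ and $x\mapsto\bar x$. Choose $\eta:\Phi j\xrightarrow{\sim}j'$. The module equivalences $\Phi|_{\C_x}$ transport operators, so the categories are matched. The maps $(\Phi|_{\C_x})_*$ form an isometry $\Psi$ by \eqref{multiplicative} and \eqref{tau}.

The choices of $\eta$ form a $G$-torsor. Changing $\eta$ by $h$ multiplies the isomorphism $\Phi(l)\cong l$ by $\la l,h\ra$. So it multiplies the image of $s_g$ by $\la\delta_x(g),h\ra$, and replaces $\Psi$ by $\kappa_{-h}\Psi$. The class of $\Psi$ therefore depends only on the isomorphism class of $\Phi$. The construction respects composition.

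Conversely, let $\Psi$ be an isometry. Use it to identify $N$ with $N'$ and $U=E/Q$ with $U'$. By \eqref{action of Q} we have $\la n,\bar x+z\ra=\theta(en)/\theta(e)$ for $e\in E_x$. So the categories are matched. By Lemma~\ref{torsors}, $\Psi|_{E_x}=(F_x)_*$ for a unique class $F_x$. The section $\sigma(x)=(x,F_x)$ is a homomorphism by \eqref{multiplicative}, and $\tau\sigma=1$ by \eqref{tau}. Proposition~\ref{assemble} gives an equivalence inducing $\Psi$.

Finally, if two equivalences give the same class, we can adjust $\eta$ so that they give the same isometry. They then give the same $\sigma$, and so are isomorphic.
\end{proof}

For pointed categories $G=0$ and $(E,\theta)=(P,q)$. So Theorem~\ref{general} extends the description of equivalences in \cite{JS}.

\subsection{The non-degenerate case}

Suppose that $\C$ is non-degenerate. Then $U=\widehat P$, the group $N$ is the radical of $\partial q$, and $x\mapsto\bar x$ is restriction of characters. The last map is onto, and its kernel is the image $P/N$ of $P$ in $U$. Thus $(P,q)$ determines $N$, $U$, $G$, and $z$.

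By Lemma~\ref{modules}, $\delta_x=0$ if and only if $\C_x$ contains an invertible object, i.e., if and only if $\bar x=0$. So there is a tricharacter $\Delta$ of $G$ with
\[
\Delta(\bar x,g,h)=\la\delta_x(g),h\ra .
\]
Polarizing the two identities \eqref{alternating} shows that a transposition of arguments inverts $\Delta$. Let $\Alt_z(G)$ be the group of bicharacters $\mu$ of $G$ with $\mu(g,g+z)=1$ for all $g$. We obtain an injective homomorphism
\[
\iota:G\to\Alt_z(G),\qquad h\mapsto\Delta(h,-,-)=\Delta(-,-,h).
\]
Let $m(g)$ be the order of $g+z$. By Lemma~\ref{calculus}(iv), the formula
\[
\Theta(x)=\theta_X^{\,m(\bar x)},\qquad X\in\C_x\text{ simple},
\]
defines a function on $U$. Let $\Stab(\Delta,\Theta)$ be the stabilizer of $\Delta$ and $\Theta$ in the orthogonal group $O(P,q)$.

The following lemma will show that there are no further invariants.

\begin{lemma}
\label{complement}
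Let $0\to N\to D\to G\to0$ be an extension of abelian groups, with projection $d\mapsto\bar d$. Let $\tau$ be a quadratic form on $D$ such that
\[
\tau(d+n)=\tau(d)\,\la n,\bar d+z\ra,\qquad \tau(d)^{m(\bar d)}=1
\]
for all $d\in D$ and $n\in N$. Then there is a homomorphic section $\sigma:G\to D$ with $\tau\sigma=1$.
\end{lemma}
\begin{proof}
Write $G$ as a direct sum of cyclic groups with generators $g_i$ of prime power orders $m_i$. An element of order $2$ lies in a cyclic direct summand. So if $z\neq0$ we may assume that $z=(m_1/2)g_1$.

We first split the extension. The first hypothesis gives $\partial\tau(n,d)=\la n,\bar d\ra$. Let $d$ lift $g_i$, and let $d'$ lift an element $h$ with $m_ih=0$. Then
\[
\la m_id,h\ra=\partial\tau(d,d')^{m_i}=\left(\frac{\tau(d+d')}{\tau(d)\tau(d')}\right)^{m_i}.
\]
If $m_i$ is even, this is $1$ by the second hypothesis. If $m_i$ is odd, its square is $1$ for the same reason and its $m_i$th power is $1$ since $m_ih=0$. So it is again $1$. Thus $m_id$ annihilates the $m_i$-torsion of $G$, i.e., $m_id\in m_iN$. Each $g_i$ therefore has a lift of order $m_i$, and there is a homomorphic section $\sigma_0$.

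The quadratic form $\tau_0=\tau\sigma_0$ satisfies $\tau_0(z)=1$ and $\tau_0(g_i)^{m_i}=1$. For odd $m_i$ the latter holds because $\tau_0(g_i)^{2m_i}=\tau_0(g_i)^{m_i^2}=1$. Define a bicharacter $\mu$ of $G$ by
\[
\mu(g_i,g_i)=\tau_0(g_i),\qquad \mu(g_i,g_j)=\partial\tau_0(g_i,g_j),\qquad \mu(g_j,g_i)=1\qquad(i<j),
\]
with one exception. If $z\ne0$, take for $\mu(g_1,g_1)$ an $m_1$th root of unity $\zeta$ with $\zeta^{1+m_1/2}=\tau_0(g_1)$. It exists for $m_1\geq4$ since the exponent is odd, and for $m_1=2$ since then $g_1=z$.

The quadratic forms $g\mapsto\mu(g,g+z)$ and $\tau_0$ agree on all $g_i$, and their polarizations agree on all pairs $(g_i,g_j)$ with $i\ne j$. Hence they are equal. Regard $\mu(g,-)$ as an element of $N$ and put $\sigma(g)=\sigma_0(g)-\mu(g,-)$.
\end{proof}

\begin{theorem}
\label{nondeg}
Let $\C$ and $\C'$ be non-degenerate braided fusion categories of class two.
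\begin{enumerate}
\item[(i)] An isometry $(P,q)\to(P',q')$ is induced by a braided equivalence if and only if it carries $\Delta,\Theta$ to $\Delta',\Theta'$. In particular, $(P,q,\Delta,\Theta)$ is a complete invariant of $\C$.
\item[(ii)] There is an exact sequence
\[
0\to G\xrightarrow{\iota}\Alt_z(G)\to\Aut^{br}(\C)\to\Stab(\Delta,\Theta)\to1.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Equivalences preserve $\delta$ and the twist, so the condition is necessary. If it holds, use the isometry to identify $P$ with $P'$. Then the categories are matched, and we have the abelian group $\tilde D$ with its quadratic form $\tau$.

For $u\in P$ the components of $\C$ and $\C'$ containing $u$ are free module categories generated by $u$. So there is a unique class of module equivalences $F^u$ between them with $F^u(u)\cong u$. By uniqueness, $F^u\bt F^{u'}=F^{u+u'}$ and $F^n=\id$ for $n\in N$. These classes form a subgroup of $\tilde D$ which maps isomorphically onto the kernel of $U\to G$. Let $D$ be the quotient by this subgroup. It is an extension of $G$ by $N$, and $\tilde D=D\times_GU$.

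In both categories $\theta_{X\ot u}=\theta_X\,q(u)\,b(u,x)$. Hence $\tau(F\bt F^u)=\tau(F)$ and $\tau$ descends to $D$. The same formula with $u\in N$ gives the first hypothesis of Lemma~\ref{complement}. The second hypothesis is the equality $\Theta=\Theta'$. The section given by the lemma pulls back to a homomorphic section $U\to\tilde D$ on which $\tau=1$. By Proposition~\ref{assemble}, there is a braided equivalence inducing the identity on $U$. It preserves the perfect pairing $b$, so it induces the identity on $P$.

(ii) Surjectivity follows from (i). An autoequivalence is trivial on $P$ if and only if it is trivial on $N$ and $U$. By \eqref{action of Q}, the isometries of $E$ trivial on $N$ and $U$ are the maps $e\mapsto e\,\nu(x)$, $e\in E_x$, where $\nu:U\to N$ is a homomorphism with
\[
\la\nu(x),\bar x+z\ra=1.
\]
Polarizing gives $\la\nu(x),\bar y\ra\la\nu(y),\bar x\ra=1$. So $\nu(x)=0$ whenever $\bar x=0$. Therefore $\mu(\bar x,g)=\la\nu(x),g\ra$ identifies the group of these isometries with $\Alt_z(G)$. By \eqref{principal}, $\kappa_h$ corresponds to $\iota(h)$. It remains to apply Theorem~\ref{general}.
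\end{proof}

\begin{remark}
The category $\C$ is a minimal non-degenerate extension of its pointed part, and $(D,\tau)$ plays the role of the difference of two such extensions in the sense of \cite{LKW}. For $P=N$, invariants related to $\Delta$ and $\Theta$ appear in the work of Wang and Levin \cite{WL} (when $z=0$) and of Nikshych \cite{N}.
\end{remark}

\section{Twisted doubles of finite abelian groups}
\label{doubles}

Let $A$ be a finite abelian group and $\omega$ a normalized $3$-cocycle. We keep the notation $\beta$, $\phi$, $R$, $E_\omega$ of the Introduction and put $\C=\Z(\C(A,\omega))$.

\subsection{The invariants of the center}

We realize $\C$ as the representation category of the twisted double \cite{DPR}. An object is a graded space $X=\bigoplus_{a\in A}X_a$ with degree-preserving operators $\rho(v)$, $v\in A$, such that $\rho(0)=\id$ and
\[
\rho(v)\rho(w)=\beta_a(v,w)\,\rho(v+w)\quad\text{on }X_a.
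\]
On $X_a\ot Y_b$ the element $v$ acts by $\beta_v(a,b)\,\rho(v)\ot\rho(v)$. The braiding on $X_a\ot Y$ is $\id\ot\rho(a)$ followed by the flip, and the twist on $X_a$ is $\rho(a)$. Other conventions replace $\omega$ by $\omega^{-1}$, which does not affect the Brauer-Picard group.

The invertible objects are the one-dimensional ones. So $P$ consists of the pairs $(r,\lambda)$ with $r\in R$ and $\lambda(v)\lambda(w)=\beta_r(v,w)\lambda(v+w)$. They multiply as in \eqref{E intro}, and $q(r,\lambda)=\lambda(r)$. In particular, $|P|=|A||R|$.

\begin{proposition}
\label{identification}
\begin{enumerate}
\item[(i)] The category $\C$ is of class two, with $G=A/R$, $z=0$, and $\Delta=\phi$.
\item[(ii)] The elements of $U=\widehat P$ are the characters $(r,\lambda)\mapsto\xi(r)\lambda(a)$, where $a\in A$ and $\xi:R\to k^\times$ satisfies $\xi(r)\xi(r')=\beta_a(r,r')\xi(r+r')$. If $m$ is the order of $a$ in $G$, then
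\begin{equation}
\label{Theta}
\Theta(a,\xi)=\xi(ma)\prod_{i=0}^{m-1}\omega(a,ia,a).
\end{equation}
\item[(iii)] We have $E(\C)=E_\omega$, with $J$, $\theta$, and the product given by \eqref{J intro} and \eqref{E intro}.
\end{enumerate}
\end{proposition}
\begin{proof}
A simple object $X$ has a single degree $a$. So $X\ot X^*$ is an ordinary representation of $A$ in degree $0$, and $\C_{ad}$ is pointed. The form $\partial q$ is $\lambda(r')\lambda'(r)$. Its radical $N$ consists of the pairs $(0,\lambda)$ with $\lambda|_R=1$. Hence $G=A/R$ and $z=0$.

For $r\in R$ the operator $\rho(r)$ commutes with all $\rho(v)$, so it acts on $X$ by a scalar $\xi(r)$. The double braiding of $X$ with $(r,\lambda)$ is $\xi(r)\lambda(a)$, and this character determines $(a,\xi)$. There are $|A||R|=|U|$ pairs $(a,\xi)$, so all of them occur. Computing $\rho(a)^m$ with the help of $\beta_a(ia,a)=\omega(a,ia,a)$ gives \eqref{Theta}.

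On the component $x=(a,\xi)$ we have $\rho(v)\rho(w)=\phi(a,v,w)\rho(w)\rho(v)$. So $\rho(v)$ is a morphism $X\to X\ot\phi(a,v,-)$, and it is an operator of type $v+R$. This shows that $\Delta=\phi$. The operations $*$ and $\bt$ are the composition and the tensor product of linear maps.

Given $(x,(s_g))\in E(\C)$, define $\lambda$ by $\rho(v)=\lambda(v)s_{v+R}$. Then $J$ is given by \eqref{J intro}, so $(a,\lambda)\in E_\omega$, and $\xi=\lambda|_R$. Conversely, given $(a,\lambda)\in E_\omega$, the operators $\lambda(v)^{-1}\rho(v)$ on the component $(a,\lambda|_R)$ depend only on $v+R$ and define an element of $E(\C)$. These constructions are mutually inverse. The formulas for the tensor product and the twist in $\C$ give \eqref{E intro}.
\end{proof}

\subsection{The Brauer-Picard group of $\C(A,\omega)$}

\begin{theorem}
\label{main}
For every finite abelian group $A$ and every normalized $3$-cocycle $\omega$,
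\[
\BrPic(\C(A,\omega))\cong\Aut(E_\omega,\theta,J)/\Inn(E_\omega).
\]
With $\Theta$ as in \eqref{Theta} and $\iota(a)=\phi(a,-,-)$, there is an exact sequence
\[
0\to A/R\xrightarrow{\iota}\Alt(A/R)\to\BrPic(\C(A,\omega))\to\Stab(\phi,\Theta)\to1.
\]
\end{theorem}
\begin{proof}
The sequence follows from \eqref{BP}, Theorem~\ref{nondeg}, and Proposition~\ref{identification}. For the isomorphism we apply Theorem~\ref{general}. We must identify the isometries and the principal isometries of $E_\omega$.

By \eqref{E intro}, the commutator of $(a,\lambda)$ and $(b,\mu)$ is $(0,\phi(a,b,-))$. So the center $Z$ of $E_\omega$ is the preimage of $R$, and $E_\omega/Z=G$. Conjugation by $(b,\mu)$ multiplies $(a,\lambda)$ by $\phi(a,-,b)$, so it equals $\kappa_{b+R}$. Thus $\kappa(G)=\Inn(E_\omega)$.

Let $\Psi$ be an automorphism of $E_\omega$ preserving $\theta$. An element $e\in Z$ lies over a component containing an invertible object $u$, and $\theta(e)=q(u)$. Since $N$ is the radical of $\partial q$ and $q|_N=1$, we get
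\[
Q=\{e\in Z\mid\theta(ee')=\theta(e')\text{ for all }e'\in Z\}.
\]
Hence $\Psi(Q)=Q$. For $f\in Q$ we have $f(eZ)=\theta(ef)/\theta(e)$. So the action of $\Psi$ on $Q$, and in particular on $N$, is the one induced by its action on $G=E_\omega/Z$. Finally, $J$ determines $\delta$ by \eqref{commute}. Thus $\Psi$ is an isometry if and only if it preserves $J$.
\end{proof}

\begin{corollary}
\label{Morita}
For finite abelian groups $A$ and $A'$, the categories $\C(A,\omega)$ and $\C(A',\omega')$ are Morita equivalent if and only if their data $(P,q,\phi,\Theta)$ are isomorphic.
\end{corollary}
\begin{proof}
Fusion categories are Morita equivalent if and only if their centers are braided equivalent \cite[Theorem 8.12.3]{EGNO}. Apply Theorem~\ref{nondeg}(i).
\end{proof}

\begin{remark}
For $\phi=1$ this criterion is due to Mason and Ng \cite{MNg}. In general $\phi$ cannot be omitted from the data, as the examples of Luo and Tian \cite{LT} show.
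\end{remark}

\begin{corollary}
\label{elementary}
Let $A$ be an elementary abelian $p$-group, where $p$ is any prime, and put $f(a)=\prod_{i=0}^{p-1}\omega(a,ia,a)$. Then $\Stab(\phi,\Theta)$ is the subgroup of $O(P,q)$ preserving the pullbacks of $\phi$ and $f$ along $\widehat P\to A$.
\end{corollary}
\begin{proof}
If $a\notin R$, then $\Theta(a,\xi)=f(a)$. If $a\in R$, then $(a,\xi)$ is the degree of some $u\in P$, with $\Theta(a,\xi)=q(u)$ and $f(a)=q(u)^p$. These last values are preserved by all of $O(P,q)$.
\end{proof}

If $R=0$, then $P=\widehat A$ and $q=1$. The pair $(\phi,f)$ determines the class of $\omega$, by the description of $H^3(A,k^\times)$ in \cite[Section 5]{MN}. So in this case we recover \eqref{old}.

When $|A|$ is odd, $E_\omega$ can be replaced by a smaller group.

\begin{corollary}
\label{odd}
Let $|A|$ be odd and let $L_\omega=\{e\in E_\omega\mid J_e\text{ is alternating}\}$. Then $L_\omega$ is a group of order $|A|^2$, and $\BrPic(\C(A,\omega))\cong\Aut(L_\omega,\theta)/\Inn(L_\omega)$.
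\end{corollary}
\begin{proof}
The map $e\mapsto J_e$ is a homomorphism by Lemma~\ref{calculus}(iii). Each bicharacter of $G$ is uniquely the product of an alternating and a symmetric one, and each symmetric one is $\partial f$ for a unique quadratic form $f$. So $E_\omega=L_\omega\times Q^+$, where $Q^+$ is the group of quadratic forms on $G$. Also $|L_\omega|=|N||U|=|A|^2$.

An isometry preserves $L_\omega$ and is determined by its restriction to it, since $N\subset L_\omega$. Conversely, an automorphism of $(L_\omega,\theta)$ preserves $N=[L_\omega,L_\omega]$ and acts on $G=L_\omega/Z(L_\omega)$. It preserves the pairing $\theta(en)/\theta(e)$ between these groups. By the commutator formula it preserves $\phi$, and hence $J_{(a,\lambda)}=\phi(a,-,-)^{1/2}$. Extended by the natural action on $Q^+$, it becomes an isometry.
\end{proof}

\begin{remark}
Corollary~\ref{odd} agrees with Drinfeld's idea of describing nilpotent modular categories by metric Lie rings, cf.\ \cite{D}. Its proof uses square roots of bicharacters. Theorem~\ref{main} avoids them by allowing all bicharacters $J_e$, and this is why it holds at the prime $2$.
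\end{remark}

\section{Examples of Brauer-Picard groups}
\label{examples}

\subsection{Degenerate cocycles on elementary abelian groups}

Let $A=W\oplus R$ be an elementary abelian $p$-group and let $\omega=\omega_1\omega_2$. Here $\omega_1$ is a cocycle on $W$ with non-degenerate alternating part $\phi$, and $\omega_2$ is a cocycle on $R$ with trivial alternating part. Let $f_1$ be the function of Corollary~\ref{elementary} for $\omega_1$. Let $(H,q)$ be the group of invertible objects of the pointed category $\Z(\C(R,\omega_2))$.

We have $P=\widehat W\times H$ and $U=W\times H$. The group $O(P,q)$ acts faithfully on $U$ as the group of maps
\[
(w,h)\mapsto(gw,\ oh+\gamma w),\qquad g\in GL(W),\quad o\in O(H,q),\quad\gamma\in\Hom(W,H).
\]
The pullback of $f$ is the $p$th power of the twist, so it equals $f_1(w)q(h)^p$. Therefore $\Stab(\phi,\Theta)$ consists of the triples $(g,o,\gamma)$ such that $g$ preserves $\phi$ and
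\begin{equation}
\label{shear}
f_1(gw)\,q(\gamma w)^p=f_1(w),\qquad w\in W.
\end{equation}
If $p$ is odd or $\omega_2=1$, then $q(\gamma w)^p=1$ and we get $\Hom(W,H)\rtimes(\Stab(\omega_1)\times O(H,q))$. For $p=2$ the factor $q(\gamma w)^2$ can be a non-trivial character of $W$.

\begin{example}
The categories $\Rep(D_8)$ and $\Rep(Q_8)$ are Morita equivalent to $\C(\mathbb{F}_2^3,\omega_1)$, where $f_1=-1$ exactly on one vector, respectively on a basis \cite[Section 6.2]{MN}. The groups $\Stab(\omega_1)$ are $S_4$ and $S_3$, and $\iota$ is bijective. Take $R=\mathbb{F}_2$. For $\omega_2=1$ we obtain
\[
|\BrPic(\Rep(D_8\times\mathbb{Z}_2))|=3072,\qquad|\BrPic(\Rep(Q_8\times\mathbb{Z}_2))|=768.
\]
For non-trivial $\omega_2$ we have $H=\mathbb{F}_2^2$, with $q$ taking the values $1,1,\pm\sqrt{-1}$. Then $O(H,q)=1$, and each character of $W$ equals $q(\gamma w)^2$ for eight maps $\gamma$. Up to $GL(W)$, the two functions $f_1$ differ by a character. So the two categories are now Morita equivalent by Corollary~\ref{Morita}. By \eqref{shear}, their Brauer-Picard group has order $8\cdot24=192$.
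\end{example}

\subsection{Representation categories of groups of class two}

Let $\Gamma$ be a finite group whose commutator subgroup $\Gamma'$ lies in its center $Z$. Objects of $\Z(\Rep(\Gamma))$ are $\Gamma$-graded spaces with a compatible action $\rho$ of $\Gamma$. A simple object $X$ is supported on one coset $a\Gamma'$, and $Z$ acts on it by a character $\xi$. So $X\ot X^*$ is supported on $\Gamma'$, and $\Gamma$ acts on it through the abelian group $\Gamma/Z$. Hence the center is of class two. We have
\[
P=Z\times\widehat\Gamma,\quad q(u,\chi)=\chi(u),\quad U=\widehat Z\times\Gamma/\Gamma',\quad G=\widehat{\Gamma'}\times\Gamma/Z,\quad z=0.
\]

\begin{proposition}
There is an exact sequence
\[
0\to G\to\Alt(G)\to\BrPic(\Rep(\Gamma))\to\Stab(\Delta,\Theta)\to1.
\]
Here $\Theta(\xi,a)=\xi(a^m)$, where $m$ is the order of the image of $(\xi,a)$ in $G$, and
\[
\Delta((\xi_1,a_1),(\xi_2,a_2),(\xi_3,a_3))=\xi_1([a_2,a_3])\,\xi_2([a_3,a_1])\,\xi_3([a_1,a_2]).
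\]
\end{proposition}
\begin{proof}
The twist acts on $X_a$ by $\rho(a)$, which gives $\Theta$. On the component $(\xi_1,a_1)$, let $s$ act on $X_a$ by $\xi_2(a_1^{-1}a)\rho(a_2)$. It multiplies degrees by $[a_2,a_1]$, and
\[
s\rho(w)=\xi_1([a_2,w])\,\xi_2([w,a_1])\,\rho(w)s,\qquad w\in\Gamma.
\]
So $s$ is an operator of type $(\xi_2,a_2)$ with $l=\big([a_1,a_2],\ \xi_1([a_2,-])\,\xi_2([-,a_1])\big)$. This gives $\Delta$. Now apply Theorem~\ref{nondeg}.
\end{proof}

\subsection{Powers of the Ising category}

The next example is non-integral and has $z\neq0$. Let $\I$ be a braided Ising category. The twist $\zeta$ of its non-invertible simple object is a primitive $16$th root of unity \cite[Appendix B]{DGNO}.

\begin{proposition}
For $r\geq1$ we have $\BrPic(\I^{\bt r})\cong\mathbb{Z}_2^{(r-1)(2r-1)}\rtimes(S_r\times S_r)$.
\end{proposition}
\begin{proof}
The center is the product of $r$ copies of $\I$ and $r$ copies of its reverse. So $P=N$, $U=G=\mathbb{F}_2^{2r}$, and $z=(1,\dots,1)$. Lemma~\ref{modules}, applied to the basis vectors of $U$, gives $\Delta(x,g,h)=(-1)^{\sum x_ig_ih_i}$.

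The basis vectors are the only $x$ for which $\delta_x$ has rank one, so the stabilizer of $\Delta$ is $S_{2r}$. On the basis vectors, $\Theta$ takes each of the distinct values $\zeta^{2}$ and $\zeta^{-2}$ exactly $r$ times. So $\Stab(\Delta,\Theta)\subset S_r\times S_r$. Permutations of equal factors give equality and split the sequence of Theorem~\ref{nondeg}.

The group $\Alt_z(G)$ consists of the symmetric matrices over $\mathbb{F}_2$ in which the off-diagonal entries of each row sum to zero. The image of $\iota$ consists of the diagonal matrices. The quotient is the cycle space of the complete graph on $2r$ vertices, which has dimension $(r-1)(2r-1)$.
\end{proof}

\subsection{A non-split extension}

Let $p\geq5$ be a prime and let $\zeta$ be a root of unity of order $p^2$. Let $M\cong(\mathbb{Z}/p^2\mathbb{Z})^7$ be the module of split octonions of trace zero. Let $\mathsf n$ be the norm, $(\,,\,)$ its polarization, and $\times$ the cross product. Put $q=\zeta^{\mathsf n}$ and $V=M/pM$.

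The subgroup $pM$ is Lagrangian. By \cite[Section 4.4.10]{DGNO}, the pointed braided category of $(M,q)$ is $\Z(\C(V,\omega_0))$ for some $\omega_0$, with the degree of $m\in M$ equal to its reduction $\bar m$. Put
\[
\phi(u,v,w)=\zeta^{p(u\times v,w)},\qquad\omega=\omega_0\,\phi^{1/6}.
\]
The alternating part of $\omega$ is the non-degenerate form $\phi$.

\begin{proposition}
We have $\BrPic(\C(V,\omega))\cong G_2(\mathbb{Z}/p^2\mathbb{Z})$. The extension \eqref{old} does not split in this case.
\end{proposition}
\begin{proof}
Passing from $\omega_0$ to $\omega$ multiplies the symmetric cocycle $\beta_a$ by $\phi(a,-,-)^{1/2}$. So $(a,\lambda)$ lies in $L_\omega$ if and only if it is an invertible object of $\Z(\C(V,\omega_0))$. Thus $L_\omega=M$ as a set, $\theta=q$, and
\[
m\cdot m'=m+m'+\tfrac p2\,(\bar m\times\bar m').
\]
The addition is recovered as $m\cdot m'\cdot[m,m']^{-1/2}$. Hence $\Aut(L_\omega,\theta)$ consists of the elements of $O(M,q)$ whose reduction preserves $\times$, i.e., lies in $G_2(\mathbb{F}_p)$.

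The kernel of reduction is $1+p\,\mathfrak{so}_7$. The subgroup $G_2(\mathbb{Z}/p^2\mathbb{Z})$ maps onto $G_2(\mathbb{F}_p)$ with kernel $1+p\,\mathfrak g_2$. The inner automorphisms are the maps $1+p\,(v\times-)$ with $v\in V$. For $p\geq5$ one has $\mathfrak{so}_7=\mathfrak g_2\oplus\{v\times-\mid v\in V\}$, see \cite[Section III.8]{S}. So $G_2(\mathbb{Z}/p^2\mathbb{Z})$ is a complement to $\Inn(L_\omega)$, and Corollary~\ref{odd} gives the isomorphism.

A long root element of $G_2(\mathbb{F}_p)$ has order $p$ and acts on $V$ as $1+X$ with $X\neq0$ and $X^2=0$. Every lift of it to $M$ has $p$th power $1+pX\neq1$. So there is no splitting.
\end{proof}

\end{document}
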